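# Maximal common subsequences form a Pareto front: a short proof of linear-delay enumeration in linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirota and Sakai proved that, after $O(n^2)$ preprocessing, the maximal common subsequences of two strings can be listed with $O(n)$ delay in $O(n^2)$ space, or with $O(n\log n)$ delay in $O(n)$ space. We give a short, self-contained proof of one statement that implies both: $O(n)$ delay is possible in $O(n)$ space. The key observation is that the maximal common subsequences are exactly the Pareto-minimal common subsequences under two total orders. Each one can therefore be computed from the previous one by a few scans. The algorithm uses only arrays and linked lists.

## 1. Introduction

A common subsequence of strings $X$ and $Y$ is *maximal* (an MCS) if it is not a proper subsequence of another common subsequence. Let $n=|X|+|Y|$. A *$(p,s,d)$-algorithm* lists every MCS exactly once, using $O(p)$ preprocessing time, $O(s)$ space and $O(d)$ delay. As in [HS], we work on a unit-cost RAM, and letters are integers of size $O(n)$.

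**Previous results.** Conte, Grossi, Punzi and Uno [CGPU22] gave a $(\sigma n^2\log n,\ n^2,\ \sigma n\log n)$-algorithm, where $\sigma$ is the alphabet size. Hirota and Sakai [HS, Theorems 1–3] gave algorithms with bounds

$$(n^3,n^3,n),\qquad (n^2,n^2,n),\qquad (n^2,n,n\log n).$$

These are the best worst-case bounds in terms of $n$ that we know of; see also the recent account in [SLGZ]. The first algorithm builds a graph of size $O(n^3)$ that represents all MCSs. A different graph, of size $O(\sigma n^3)$, supports enumeration in constant amortized time with compressed output [CGPU23].

We prove the following theorem, which implies all three bounds of [HS].

> **Theorem.** There is a deterministic $(n^2,n,n)$-algorithm for listing the MCSs of two strings. The delay bound holds in the worst case, and the space bound includes the preprocessing.

**What is new.** The new ingredients are the Pareto characterization (Lemma 1), the successor algorithm it yields (Lemmas 4 and 5), and the way queries are answered in linear space (Lemma 6).

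The algorithms of [CGPU22] and [HS, Section 4] explore the trie of all MCSs, and so must determine every letter that extends a given prefix. In [HS] this takes eleven lemmas and three corollaries. They provide a prefix-extension test, an update rule for the positions at which a prefix stops being maximal, bounds on the number of extensions, and two search procedures built on range-minimum data structures.

Our proof needs none of those tools. We only ever look for the *least* common subsequence in some set, and Lemma 1 makes the result maximal automatically. The output order differs: ours is by position in $X$, whereas the trie algorithms use alphabetical order. The enumeration problem and the theorems of [HS] prescribe no order.

**What is borrowed.** Our anchors are the "suff-matches" of [HS], which go back to [CGPU22]. Their row-by-row computation (Lemma 3) and their compression along diagonals (equation (4)) are from [HS], and we prove both here. Listing a two-dimensional Pareto front in sorted order is classical [KLP]. Finding a successor by locating a branch point and then completing it is also standard; Sakai [S25] does this for longest common subsequences.

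## 2. Two orders

Append a new letter $\#$ to both strings. This just appends $\#$ to every MCS. Call a common subsequence that ends in $\#$ a **word**. Every nonempty suffix of a word is a word. No word is a proper prefix of another, so two distinct words can be written as $PQ$ and $PR$, where $Q$ and $R$ are words with different first letters.

Let $\mathrm{next}_X(c,i)$ be the first position after $i$ at which $X$ has the letter $c$, or $|X|+1$ if there is none. Let $\mathrm{prev}_X(c,i)$ be the last such position before $i$, or $0$ if there is none. For a word $Q$, let

$$x(Q)=\max\{r : Q\text{ is a subsequence of }X[r..]\}.$$

Then $X[x(Q)]$ is the first letter of $Q$. Define $\mathrm{next}_Y$, $\mathrm{prev}_Y$ and $y(Q)$ in the same way. For a word $Q$ and a letter $c$,

$$x(cQ)=\mathrm{prev}_X(c,x(Q)),\qquad y(cQ)=\mathrm{prev}_Y(c,y(Q)), \tag{1}$$

where $cQ$ is a word exactly when both right-hand sides are positive.

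For a position $p$ of $Y$ and $j\ge0$, the inequalities $j<\mathrm{prev}_Y(c,p)$ and $\mathrm{next}_Y(c,j)<p$ both say that $c$ occurs strictly between $j$ and $p$. Hence, for $j,t\ge0$,

$$j<\mathrm{prev}_Y(c,p)\le t\iff \mathrm{next}_Y(c,j)<p\le \mathrm{next}_Y(c,t). \tag{2}$$

The *rightmost embedding* of $Q$ in $X$ is the sequence $x(Q),\,x(Q[2..]),\,x(Q[3..]),\dots$, and it determines $Q$. Write $Q<_X R$ if the rightmost embedding of $Q$ is lexicographically smaller than that of $R$. Define $<_Y$ likewise. Both are total orders on words.

Both orders ignore common prefixes. If $Q,R,PQ,PR$ are words, then

$$Q<_X R\iff PQ<_X PR, \tag{3}$$

and likewise for $Y$. Indeed, $Q<_X R$ gives $x(Q)\le x(R)$. Then $x(cQ)\le x(cR)$ by (1), and so $cQ<_X cR$. Repeating this proves the forward implication, and the converse follows because the order is total.

Say that $W$ **dominates** $Z$ if $W<_X Z$ and $W<_Y Z$.

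**Lemma 1.** *A word is an MCS if and only if no word dominates it.*

*Proof.* Suppose the word $Z$ is not maximal. Then $Z=PR$, where $R$ is a word and $PcR$ is a word for some letter $c$. We have $x(cR)<x(R)$ and $y(cR)<y(R)$, so $cR$ dominates $R$. By (3), $PcR$ dominates $Z$.

Conversely, suppose $W$ dominates $Z$. Write $W=PQ$ and $Z=PR$, where $Q$ starts with a letter $c$ and $R$ does not. By (3), $x(Q)\le x(R)$, and the inequality is strict because the first letters differ. Now $Pc$ is a subsequence of $X[1..x(Q)]$, and $R$ is a subsequence of $X[x(R)..]$. So $PcR$ is a subsequence of $X$. The same argument applies to $Y$, so $Z$ is not maximal. ∎

We list the MCSs in increasing $<_X$ order. From now on, the minimum of a set of words refers to this order.

**Corollary 2.** *The first MCS is the minimum of all words. The next MCS after an MCS $Z$ is $\min\{W : W\text{ is a word},\ W<_Y Z\}$. If this set is empty, $Z$ is the last MCS.*

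*Proof.* The minimum of all words is undominated. Every MCS after $Z$ lies in the stated set, since otherwise $Z$ would dominate it. If the set is nonempty, let $W$ be its minimum. A word dominating $W$ would be a smaller member of the set, so $W$ is an MCS. It comes after $Z$, because it does not dominate $Z$. ∎

**Example.** The strings $X=\mathtt{acabba}\#$ and $Y=\mathtt{cbabcc}\#$ have four MCSs. They increase in one order and decrease in the other.

| MCS | rightmost embedding in $X$ | rightmost embedding in $Y$ |
|---|---|---|
| `ac#` | 1, 2, 7 | 3, 6, 7 |
| `cab#` | 2, 3, 5, 7 | 1, 3, 4, 7 |
| `cbb#` | 2, 4, 5, 7 | 1, 2, 4, 7 |
| `cba#` | 2, 5, 6, 7 | 1, 2, 3, 7 |

## 3. Computing the next MCS

A *match* is a pair $(r,s)$ with $X[r]=Y[s]$. We call $r$ its row and $s$ its column. An **anchor** is a match of the form $(x(Q),y(Q))$ for a word $Q$. The algorithm uses two kinds of queries, with $\min\emptyset=\infty$:

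$$\begin{aligned}
\mathrm{right}(r,j)&=\min\{s>j : (r,s)\text{ is an anchor}\},\\
\mathrm{down}(i,s)&=\min\{r>i : (r,s)\text{ is an anchor}\}.
\end{aligned}$$

A **sweep** is a sequence of at most $n$ queries of one kind in which neither argument ever decreases.

**Lemma 3.** *The anchors can be listed in $O(n^2)$ time and $O(n)$ space.*

*Proof.* Process the rows $r$ from last to first, keeping only the current array $\mathrm{down}(r,\cdot)$. The last row has the single anchor $(|X|,|Y|)$.

Let $r<|X|$ and $c=X[r]$. By (1), a match $(r,s)$ is an anchor if and only if some column $s'$ with $s<s'\le\mathrm{next}_Y(c,s)$ has $\mathrm{down}(r,s')\le\mathrm{next}_X(c,r)$. These column intervals are disjoint for different matches in row $r$. So $O(n)$ time suffices to find the anchors of row $r$ by scanning, and then to update the array to $\mathrm{down}(r-1,\cdot)$. ∎

For nonnegative integers $i,j,t$ with $t\le |Y|+1$, define

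$$S(i,j,t)=\{Q : Q\text{ is a word},\ x(Q)>i,\ j<y(Q)\le t\}.$$

**Lemma 4.** *If $S(i,j,t)$ is nonempty, the following procedure prints its minimum, using one sweep and $O(n)$ further time.*

```
Least(i, j, t):
    for r = i+1, ..., |X|:
        if right(r, j) ≤ t:
            c ← X[r];  print c
            j ← next_Y(c, j);  t ← next_Y(c, t)
```

*Proof.* We use induction on the length of $Q=\min S(i,j,t)$. The first row to pass the test is the least value of $x$ on $S(i,j,t)$, namely $r=x(Q)$. So the first letter $c$ of $Q$ is printed. If $c=\#$, the loop ends and we are done.

Otherwise write $Q=cR$, and let $j',t'$ be the updated values. By (1) and (2), $R\in S(r,j',t')$. Also by (1) and (2), every $R'\in S(r,j',t')$ gives a word $cR'$ with $x(cR')\ge r>i$ and $j<y(cR')\le t$. Thus $cR'\in S(i,j,t)$, so $cR\le_X cR'$, and $R\le_X R'$ by (3). Hence $R=\min S(r,j',t')$. The rest of the loop is $\mathrm{Least}(r,j',t')$, which prints $R$ by induction.

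The variables $r,j,t$ never decrease. So the queries form a sweep, and evaluating $\mathrm{next}_Y$ by scanning costs $O(n)$ in total. ∎

In particular, $\mathrm{Least}(0,0,|Y|)$ prints the first MCS.

**Lemma 5.** *Given an MCS $Z$, we can find the next MCS, or detect that there is none, using two sweeps and $O(n)$ further time.*

*Proof.* Let $Z=z_1\cdots z_\ell$. Compute its *leftmost embeddings* by scanning:

$$i_0=j_0=0,\qquad i_k=\mathrm{next}_X(z_k,i_{k-1}),\qquad j_k=\mathrm{next}_Y(z_k,j_{k-1}).$$

For a word $Q$, the string $z_1\cdots z_{k-1}Q$ is a word exactly when $x(Q)>i_{k-1}$ and $y(Q)>j_{k-1}$. Put

$$S_k=S(i_{k-1},\,j_{k-1},\,j_k-1)\qquad(1\le k\le\ell),$$

and call the words $z_1\cdots z_{k-1}Q$ with $Q\in S_k$ *candidates*.

*Step 1: the next MCS is the minimum candidate.* Every candidate is $<_Y Z$ by (3), because $y(Q)<j_k\le y(z_k\cdots z_\ell)$. By Corollary 2, it remains to show that the next MCS $W$, if it exists, is a candidate.

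Write $W=z_1\cdots z_{k-1}Q$, where $Q$ does not start with $z_k$. Then $y(Q)>j_{k-1}$ and $y(Q)\ne j_k$. Since $Z<_X W$ and the first letters differ, (3) gives $x(Q)>x(z_k\cdots z_\ell)\ge i_k$. If also $y(Q)>j_k$, then $z_1\cdots z_kQ$ would be a word, contradicting the maximality of $W$. So $y(Q)<j_k$, and $Q\in S_k$.

*Step 2: finding the minimum candidate.* The least value of $x$ on $S_k$ is

$$m_k=\min\{\mathrm{down}(i_{k-1},s) : j_{k-1}<s<j_k\},$$

with $m_k=\infty$ if $S_k$ is empty. One sweep computes $m_1,\dots,m_\ell$.

Define $C_{\ell+1}=\emptyset$ and $C_k=S_k\cup z_kC_{k+1}$, so that $C_1$ is the set of candidates. Run the following loop.

```
q ← ∞
for k = ℓ, ..., 1:
    if q < ∞:    q ← prev_X(z_k, q)
    if m_k < q:  q ← m_k;  h ← k
```

We claim that after round $k$, either $C_k$ is empty and $q=\infty$, or

$$\min C_k=z_k\cdots z_{h-1}\,(\min S_h)\qquad\text{and}\qquad q=x(\min C_k).$$

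Assume this for $k+1$. If $C_{k+1}$ is nonempty, then $\min(z_kC_{k+1})=z_k\min C_{k+1}$ by (3), and the first line of the round computes the $x$-value of this word. No word of $S_k$ starts with $z_k$, because $z_k$ does not occur in $Y$ strictly between $j_{k-1}$ and $j_k$. So $m_k\ne q$ unless both are infinite, and the second line correctly selects the part of $C_k$ that contains the minimum. This proves the claim.

The variable $q$ never increases, so evaluating $\mathrm{prev}_X$ by scanning costs $O(n)$ in total. If $q=\infty$ at the end, $Z$ is the last MCS. Otherwise the next MCS is $z_1\cdots z_{h-1}$ followed by the output of $\mathrm{Least}(i_{h-1},j_{h-1},j_h-1)$. ∎

This already proves the $(n^2,n^2,n)$ bound: list the anchors by Lemma 3 and store $\mathrm{right}$ and $\mathrm{down}$ as two tables.

## 4. Linear space

**Lemma 6.** *After preprocessing in $O(n^2)$ time and $O(n)$ space, any sweep can be answered online in $O(n)$ total time and space.*

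*Proof.* By symmetry between $X$ and $Y$, it suffices to treat $\mathrm{right}$.

*Preprocessing.* Let $n_c$ be the total number of occurrences of the letter $c$ in $X$ and $Y$, so that $\sum_c n_c=n$. Write $\langle a,b\rangle_c$ for the match of the $a$-th $c$ in $X$ with the $b$-th $c$ in $Y$. Arrays of total size $O(n)$ convert between this notation and positions.

If $\langle a,b\rangle_c$ is the anchor of $Q$ and $a,b>1$, then $\langle a-1,b-1\rangle_c$ is the anchor of $cQ$. For $|d|\le n_c$, let $T_c[d]$ be the largest $a$ such that $\langle a,a+d\rangle_c$ is an anchor, or $0$ if there is none. It follows that, whenever $a\ge1$ and $a+d\ge1$,

$$\langle a,a+d\rangle_c\text{ exists and is an anchor}\iff T_c[d]\ge a. \tag{4}$$

The arrays $T_c$ have total size $O(n)$. We fill them while Lemma 3 lists the anchors.

*Queries.* Consider a query $\mathrm{right}(r,j)$. Let $c=X[r]$, and let $a$ and $b$ count the occurrences of $c$ in $X[1..r]$ and $Y[1..j]$. Maintaining these counts for all letters costs $O(n)$ per sweep, since $r$ and $j$ never decrease. By (4), we need the least $d>b-a$ with $T_c[d]\ge a$. The answer is the position of the $(a+d)$-th $c$ in $Y$, or $\infty$ if there is no such $d$.

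At the start of each sweep, build for every letter $c$ the doubly linked list $-n_c,\dots,n_c,\infty$, with a pointer at its first positive entry. For each query, do the following in the list of $c$.

1. Walk the pointer to the first entry greater than $b-a$.
2. While the pointer is at a finite $d$ with $T_c[d]<a$, delete this entry and advance the pointer.

For a fixed letter, $a$ never decreases, so a deleted entry is never needed again in this sweep. The pointer therefore stops at the required $d$, or at $\infty$.

Each entry is deleted at most once, so the deletions cost $O(n)$ in total. After each query, the pointer is at the first remaining entry greater than $b-a$. The finite entries are distinct integers, so the next walk in this list takes at most as many steps as the absolute change in $b-a$. Since $a$ and $b$ never decrease, these changes sum to at most $n_c$. So the walks also cost $O(n)$ in total. ∎

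**Proof of the Theorem.** Preprocess by Lemma 6. Compute the first MCS with $\mathrm{Least}(0,0,|Y|)$, and then apply Lemma 5 until it reports that there is no next MCS. Output each MCS without its final $\#$. The MCSs appear in increasing $<_X$ order, each exactly once. Each step takes $O(n)$ time and space. Between steps we keep only the input, the current MCS and the preprocessed arrays. ∎

## Appendix: the graph of all MCSs

The $(n^3,n^3,n)$-algorithm of [HS] also produces a graph that represents all MCSs. The Theorem does not use this graph. For completeness we include a short proof; the graph itself is due to Hirota and Sakai.

**Proposition.** *In $O(n^3)$ time one can build an edge-labelled acyclic graph whose source-to-sink paths spell the MCSs, each exactly once.*

*Proof.* For pairs $u,v$, write $u<v$ if $u$ is strictly smaller in both coordinates. Write $u\prec v$ if, in addition, no match $w$ satisfies $u<w<v$. Let $c_v$ be the letter of a match $v$, and apply $\mathrm{next}$ and $\mathrm{prev}$ coordinatewise.

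For a word $Z$, let $u_k$ and $v_k$ be the matches assigned to $z_k$ by its leftmost and rightmost embeddings, and put $u_0=(0,0)$. A letter can be inserted just before $z_k$ exactly when a match lies strictly between $u_{k-1}$ and $v_k$. So $Z$ is an MCS if and only if $u_{k-1}\prec v_k$ for all $k$. This criterion is Sakai's [S19].

For each $u\prec v$, where $v$ is a match and $u$ is a match or $(0,0)$, create an edge labelled $c_v$:

$$(u,\ \mathrm{prev}(c_u,v))\longrightarrow(\mathrm{next}(c_v,u),\ v).$$

When $u=(0,0)$, the tail is the source instead. The sink is $(e,e)$, where $e=(|X|,|Y|)$. First components increase along edges, so the graph is acyclic.

An MCS gives a path from the source through $(u_1,v_1),\dots,(u_\ell,v_\ell)$. Conversely, take any source-to-sink path. By forward induction, its first components form the leftmost embeddings of its label. By backward induction, its second components form the rightmost embeddings. So the label determines the path and satisfies the criterion.

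For fixed $u$, only the first match $v>u$ on each diagonal $s-r=\text{const}$ can satisfy $u\prec v$. This leaves $O(n^3)$ pairs. Each is found and tested in constant time using two tables built in $O(n^2)$ time: the next match along each diagonal, and two-dimensional prefix counts of matches. Finally, number the vertices by radix sort and delete those that lie on no source-to-sink path. ∎
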